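# Higher Schur–Weyl duality for simple periplectic modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The affine VW supercategory acts on the modules $M\otimes V^{\otimes a}$ over the periplectic Lie superalgebra $\mathfrak p(n)$. We determine the image of this action for every finite-dimensional simple module $M$, in every rank and tensor degree. The morphism spaces have a basis indexed by Temperley–Lieb words, and an explicit subset of this basis spans the image. We deduce a closed formula for the first degree in which surjectivity fails. As an application we classify all finite-dimensional modules, and in particular all Kac modules, for which the action is full.

## Introduction

### The surjectivity problem

Let $V=\mathbb C^{n|n}$ be the vector representation of $\mathfrak p(n)$. Every homomorphism $V^{\otimes a}\to V^{\otimes b}$ is a linear combination of signed Brauer diagrams, see [M] for the stable range and [DLZ] in general. Balagović et al. [B20] extended the Brauer supercategory to the *affine VW supercategory* $\mathsf{sVW}$; see also [CP]. For each $\mathfrak p(n)$-module $M$ they constructed a functor $\Psi^M$, and hence maps
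$$\Psi^M_{a,b}:\ \operatorname{Hom}_{\mathsf{sVW}}(a,b)\longrightarrow \operatorname{Hom}_{\mathfrak p(n)}(M\otimes V^{\otimes a},M\otimes V^{\otimes b}).$$
At the end of [B20, Section 4] they ask when these maps are surjective. They note that this is unknown even for Kac modules, and expect a more complicated answer than for $\mathfrak{gl}(n|n)$.

### Simple modules and adjacent arcs

We solve this problem for all finite-dimensional simple modules. Such a module $L(\lambda)$ is labelled by a diagram of $n$ non-crossing arcs, and the only obstruction to surjectivity is a pair of *adjacent* arcs.

Theorem 1 gives a basis of the image of $\Psi^{L(\lambda)}_{a,b}$. Theorem 2 shows that
$$\operatorname{End}_{\mathsf{sVW}}(a)\to\operatorname{End}_{\mathfrak p(n)}(L(\lambda)\otimes V^{\otimes a})\quad\text{is onto}\iff a\le w(\lambda),$$
where $w(\lambda)$ is the least total size of the arcs lying under two adjacent arcs. Theorem 3 classifies the finite-dimensional $M$, simple or not, for which $\Psi^M$ is full.

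The missing homomorphisms do not extend to natural transformations. Thus no enlargement of $\mathsf{sVW}$ which acts naturally on all modules can supply them.

Two parts of the question in [B20] are not settled here. We do not treat infinite-dimensional modules in category $\mathcal O$. For non-simple modules we prove that surjectivity fails, but do not compute the first degree of failure.

### Relation to earlier work

Our starting point is the Temperley–Lieb action by translation functors from [B19]. Entova-Aizenbud and Serganova [ES] used it to study tensor powers of $V$. Nehme [N] described these functors by arc diagrams and studied their effect on projective and simple modules, in analogy with the work of Brundan and Stroppel [BS1]. The statements of Section 2 are essentially contained in [B19] and [N]. We derive them in the form we need.

For $\mathfrak{gl}(m|n)$, surjectivity for certain typical Kac modules is proved in [BS2]. Our fullness criterion resembles the solution by Mackaay, Mazorchuk and Miemietz [MMM] of Kostant's problem for fully commutative permutations, where non-nested cups must be separated by a vertical line. The description of the image, on the other hand, is not left-right symmetric. This reflects the fact that periplectic translation functors have different left and right adjoints.

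### Outline

Section 1 contains the definitions and the three theorems. Section 2 computes the homomorphism spaces, and Section 3 identifies the image. Section 4 finds the first missing morphism. Section 5 treats arbitrary finite-dimensional modules.

## 1. Definitions and main results

We work over $\mathbb C$. Homomorphisms may be even or odd, and modules are considered up to parity change. Natural transformations obey the Koszul sign rule. These signs play no role below.

### 1.1. The functor $\Psi^M$

The monoidal supercategory $\mathsf{sVW}$ has objects $a\in\mathbb N_0$. It is generated by a crossing $s$, a cap $\mathsf b$, a cup $\mathsf b^*$ and a dot $y$. By [B20], we have $\operatorname{End}_{\mathsf{sVW}}(0)=\mathbb C$, the cup and cap satisfy the snake relations up to sign, and, with $\mathsf e=\mathsf b^*\mathsf b$,
$$\begin{gathered}s^2=1,\qquad sy_1=y_2s-\mathsf e-1,\qquad sy_2=y_1s-\mathsf e+1,\\ \mathsf b(y_2-y_1)=\mathsf b,\qquad (y_2-y_1)\mathsf b^*=-\mathsf b^*.\end{gathered}\tag{1.1}$$

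The functor $\Psi^M$ sends $a$ to $M\otimes V^{\otimes a}$. The morphisms $s,\mathsf b,\mathsf b^*$ act by the superswap, the odd form and its dual. The dot $y_k$ acts by the fake Casimir element $\Omega$ on $(M\otimes V^{\otimes(k-1)})\otimes V$. Each $\Psi^M(d)$ is natural in $M$, and
$$\Psi^{M\otimes V}(d)=\Psi^M(1\otimes d),\qquad \Psi^M(d)\otimes 1=\Psi^M(d\otimes 1).\tag{1.2}$$

Let $\mathcal F_n$ be the category of finite-dimensional modules integrable over $GL(n)$. For integers $\lambda_1\ge\dots\ge\lambda_n$, let $\Delta(\lambda)$ and $\nabla(\lambda)$ be the thick and thin Kac modules of [B19]. The simple module $L(\lambda)$ is the head of $\Delta(\lambda)$ and the socle of $\nabla(\lambda)$. Its projective cover is denoted by $P(\lambda)$.

### 1.2. Arc diagrams

An *arc* is a pair of integers $(p,q)$ with $p<q$. It is *small* if $q=p+1$. An *arc diagram* $\alpha$ is a finite set of non-crossing arcs with distinct ends, such that every integer under an arc is the end of some arc. The remaining integers are *free*.

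Arcs of the form $(p,q)$ and $(q+1,r)$ are *adjacent*. Two arcs are *siblings* if they are joined by a sequence of adjacent arcs. A *subdiagram* of $\alpha$ is a subset which contains, together with any arc, all arcs inside it. We write $\alpha^\pm$ for the translate of $\alpha$ by $\pm1$.

An arc diagram is determined by its set of right ends, which can be any finite set. Let $\alpha(\lambda)$ be the diagram with right ends
$$R(\lambda)=\{\lambda_j+n+1-j\mid 1\le j\le n\}.$$
We use $\lambda$ and $\alpha(\lambda)$ interchangeably as labels of modules.

The *size* of an arc $C=(p,q)$ is $h(C)=(q-p+1)/2$. For $A\in\alpha(\lambda)$, let $w(A)$ be the sum of the sizes of all arcs strictly inside $A$. Put
$$w(\lambda)=\min\{w(A)+w(B)\mid A,B\in\alpha(\lambda)\text{ adjacent}\},$$
with $w(\lambda)=\infty$ if there are no adjacent arcs.

### 1.3. Temperley–Lieb diagrams

For an arc diagram $\sigma$, let $\phi_\sigma$ be the increasing bijection from $\mathbb Z$ to the free points of $\sigma$ with $\phi_\sigma(x)=x$ for $x\ll0$. Let $U_\sigma$ be the planar tangle with cups $\sigma$ at the top and a strand from each bottom point $x$ to the top point $\phi_\sigma(x)$. Let $U_\sigma^*$ be its upside-down image.

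We multiply tangles by placing the left factor on top. A product containing a closed loop is zero. Every nonzero product is uniquely of the form $U_\beta U_\gamma^*$.

Write $U_i=U_{\{(i-1,i)\}}$ and $\theta_i=U_iU_i^*$. Together with $0$, the tangles $U_\beta U_\gamma^*$ with $|\beta|=|\gamma|$ form the Temperley–Lieb monoid $\mathsf T$. It has generators $\theta_i$ and defining relations
$$\theta_i^2=0,\qquad \theta_i\theta_{i\pm1}\theta_i=\theta_i,\qquad\theta_i\theta_j=\theta_j\theta_i\quad(|i-j|>1).\tag{1.3}$$
For $\mathbf i\in\mathbb Z^d$ put $\theta_{\mathbf i}=\theta_{i_1}\cdots\theta_{i_d}$. We write the nonzero elements of $\mathsf T$ with a shift in the caps:
$$\langle\tau|\sigma\rangle=U_\tau U^*_{\sigma^-}.$$

Define $\sigma*\gamma$ by $U_{\sigma*\gamma}=U_\sigma U_\gamma$. If $\sigma$ is a subdiagram of $\alpha$, then $\alpha=\sigma*\gamma$ for a unique diagram $\gamma=\alpha/\sigma$. It is obtained by deleting $\sigma$ and closing the gaps. Each arc $g\in\gamma$ has a *lift* $\phi_\sigma(g)\in\alpha\setminus\sigma$.

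For subdiagrams $\sigma,\tau$ of $\alpha$, write $\sigma\sim\tau$ if $\alpha/\sigma=\alpha/\tau$. Write $\sigma\preceq\tau$ if, in addition, every arc $g$ of this common quotient satisfies the following:

* if $g$ is not small, then $\phi_\tau(g)=\phi_\sigma(g)$;
* if $g$ is small, then $\phi_\tau(g)$ equals $\phi_\sigma(g)$ or lies to its left.

### 1.4. The main results

**Theorem 1 (Image Theorem).** Let $L=L(\lambda)$ and $a,b\in\mathbb N_0$.

(a) The space $\operatorname{Hom}_{\mathfrak p(n)}(L\otimes V^{\otimes a},L\otimes V^{\otimes b})$ has a basis $\{f_{\mathbf i}\}$, indexed by the $\mathbf i\in\mathbb Z^{a+b}$ such that $\theta_{\mathbf i}=\langle\tau|\sigma\rangle$ for subdiagrams $\sigma\sim\tau$ of $\alpha(\lambda)$.

(b) The $f_{\mathbf i}$ with $\sigma\preceq\tau$ form a basis of the image of $\Psi^L_{a,b}$.

(c) This image contains the value at $L$ of every natural transformation $-\otimes V^{\otimes a}\to-\otimes V^{\otimes b}$ on $\mathcal F_n$.

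For odd $a+b$ the space in (a) is zero, as the action of $-1\in GL(n)$ shows.

**Theorem 2.** For even $a+b$, the map $\Psi^{L(\lambda)}_{a,b}$ is surjective if and only if $a+b\le 2w(\lambda)$.

**Theorem 3.** Let $M\neq0$ be a finite-dimensional $\mathfrak p(n)$-module. The functor $\Psi^M$ is full if and only if $M$ is, up to tensoring with a one-dimensional module, a simple module $L(\lambda)$ with
$$\lambda=(\underbrace{c_1,\dots,c_1}_{m_1},\ \dots,\ \underbrace{c_r,\dots,c_r}_{m_r}),\qquad c_k-c_{k+1}>m_k\quad(1\le k<r).$$

**Example 4.** (a) The trivial module has $n$ nested arcs, so $w=\infty$. This recovers the first fundamental theorem for $\mathfrak p(n)$.

(b) For $n\geq2$, the diagram of $V=L(0,\dots,0,-1)$ contains the adjacent arcs $A=(-1,0)$ and $B=(1,2)$, so $w=0$. For $a=b=1$ the basis is indexed by
$$\theta_0\theta_{-1}=\langle A|A\rangle,\qquad\theta_2\theta_1=\langle B|B\rangle,\qquad\theta_0\theta_1=\langle A|B\rangle,$$
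and the last element is missed. Indeed, $\operatorname{End}(V\otimes V)$ has dimension $3$, whereas $\Omega^2=1$ on $V\otimes V$.

(c) For $\lambda=(p^p,0^q)$ with $p,q\ge1$, the diagram consists of two adjacent nests, and $w(\lambda)=\binom p2+\binom q2$.

## 2. Translation functors

This section reduces the problem to one-dimensional homomorphism spaces and proves Theorem 1(a).

### 2.1. Known facts

Let $\Theta_iM$ be the generalized $i$-eigenspace of $\Omega$ on $M\otimes V$. We use the following results of [B19].

**(F1)** On $\mathcal F_n$ we have $-\otimes V=\bigoplus_{i\in\mathbb Z}\Theta_i$. The exact functors $\Theta_i$ satisfy (1.3) up to isomorphism [Section 4, Theorem 4.5.1].

**(F2)** The module $\Theta_i\Delta(\lambda)$ is filtered by the $\Delta(\mu)$ for which $R(\mu)$ arises from $R(\lambda)$ by moving an element from $i\pm1$ to the vacant position $i$. Each occurs once [Section 5.2].

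**(F3)** The module $P(\lambda)$ is filtered by one copy of $\Delta(\lambda)$ and by modules $\Delta(\mu)$ with $\sum\mu_j<\sum\lambda_j$ [Sections 3.2, 3.3].

**(F4)** The weight $\lambda$ is called *typical* if $\lambda_1>\dots>\lambda_n$, that is, if all arcs of $\alpha(\lambda)$ are small. In this case $P(\lambda)=\Delta(\lambda)$. The module $\nabla(\lambda)$ is simple exactly for typical $\lambda$ [Section 3.4].

### 2.2. Diagrammatic morphisms

Put $\Theta_{\mathbf i}=\Theta_{i_1}\cdots\Theta_{i_d}$. Call a map $\Theta_{\mathbf i}M\to\Theta_{\mathbf j}M$ *diagrammatic* if it is a component of a morphism in the image of $\Psi^M$. Such a map is the value of a natural transformation.

The projection of $M\otimes V^{\otimes d}$ onto $\Theta_{\mathbf i}M$ is a polynomial in the commuting dots. Hence a morphism lies in the image of $\Psi^M$ exactly when all its components are diagrammatic, and composites of diagrammatic maps are diagrammatic. By (1.2), adding translation functors on either side preserves diagrammatic maps.

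**Lemma 5.** (a) The functor $\Theta_{i+1}$ is left adjoint to $\Theta_i$, with diagrammatic unit and counit.

(b) If $\theta_{\mathbf i}=\theta_{\mathbf j}$, there is a natural isomorphism $\Theta_{\mathbf i}\cong\Theta_{\mathbf j}$ whose values and their inverses are diagrammatic.

*Proof.* By (1.1), the cap vanishes on $\Theta_j\Theta_i$ unless $j=i+1$, and the cup takes values in $\bigoplus_i\Theta_i\Theta_{i+1}$. The snake relations give (a).

For (b) it suffices to consider the last two relations in (1.3). By (a), $\Theta_iM$ is a retract of $\Theta_i\Theta_{i\pm1}\Theta_iM$ through diagrammatic maps. The two modules have equal dimension by (F1), so these maps are mutually inverse.

Next put $z=y_1-y_2$ and $\psi=sz+1$. From (1.1) we obtain
$$\psi y_1=y_2\psi+\mathsf e,\qquad\psi y_2=y_1\psi+\mathsf e,\qquad\psi^2=1-z^2.$$
If $|i-j|>1$, then $\mathsf e$ vanishes on $\Theta_j\Theta_iM$ and $1-z^2$ is invertible there. Hence $\psi$ gives an isomorphism $\Theta_j\Theta_iM\to\Theta_i\Theta_jM$. Its inverse is $\psi$ times a polynomial in $z$. ∎

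We may therefore write $\Theta_t$ for $t\in\mathsf T$. Its left adjoint is $\Theta_{t^\vee}$, where $t\mapsto t^\vee$ is the anti-automorphism $\theta_i\mapsto\theta_{i+1}$. Explicitly,
$$\langle\tau|\sigma\rangle^\vee=U_\sigma U^*_{\tau^+}.$$

**Lemma 6 (Cancellation).** Every arc diagram $\sigma$ satisfies $U^*_{\sigma^\pm}U_\sigma=1$.

*Proof.* For a single arc this is the straightening of a zigzag. In general write $\sigma=C*\nu$ with $C$ a small arc. Then $\sigma^\pm=C^\pm*\nu^\pm$, so the product equals $U^*_{\nu^\pm}U^*_{C^\pm}U_CU_\nu=U^*_{\nu^\pm}U_\nu$. Now use induction. ∎

Setting $\epsilon_\sigma=\langle\sigma|\sigma\rangle$, we get in particular
$$\langle\rho|\tau\rangle\langle\tau|\sigma\rangle=\langle\rho|\sigma\rangle,\qquad \langle\tau|\sigma\rangle^\vee\langle\tau|\sigma\rangle=\epsilon_\sigma.\tag{2.1}$$

### 2.3. Projective and simple modules

**Proposition 7** (cf. [B19, Section 7], [N]). Let $|\alpha|=n$ and $t\in\mathsf T$. If $tU_\alpha=U_\beta$ for some $\beta$, then $\Theta_tP(\alpha)\cong P(\beta)$. Otherwise $\Theta_tP(\alpha)=0$. Moreover, $\operatorname{End}P(\alpha)=\mathbb C$.

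*Proof.* By Lemma 6, an element of $\mathsf T$ with $r$ caps is a two-sided multiple of $\theta_3\theta_6\cdots\theta_{3r}$. For $r>n$ the corresponding functor kills all thick Kac modules by (F2). It therefore kills all simple modules, and is zero.

By (F2) and (F4), the first claim holds when $\alpha$ is typical and $t=\theta_i$ moves one arc by one step onto a free point. Let $\delta=\{(3k-1,3k)\mid1\le k\le n\}$. Moving each arc to the left and back gives $\Theta_{\epsilon_\delta}P(\delta)\cong P(\delta)$.

Define $Q(\alpha)=\Theta_{\langle\alpha|\delta\rangle}P(\delta)$. These modules are projective, and by the first paragraph they obey the asserted rule for $\Theta_t$. Adjunction and (2.1) give
$$\dim\operatorname{End}Q(\alpha)=\dim\operatorname{End}\Delta(\delta)=1.$$
It remains to show that $Q(\alpha)\cong P(\alpha)$. For typical $\alpha$ this follows by one-step moves from $\delta$.

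For atypical $\alpha$ we use induction on the sum of the sizes of the arcs. Choose a small arc $(i-1,i)$ lying directly inside an arc $(p,q)$. Replace these two arcs by $(p,i-1)$ and $(i,q)$ to obtain $\alpha'$. Then $Q(\alpha)\cong\Theta_iP(\alpha')$. By (F2) and (F3), $\Delta(\alpha)$ is a Kac factor of this module with maximal coordinate sum. Since $Q(\alpha)$ is an indecomposable projective, (F3) gives $Q(\alpha)\cong P(\alpha)$. ∎

**Proposition 8** (cf. [N]). The module $X=\Theta_{\langle\tau|\sigma\rangle}L(\alpha)$ is nonzero if and only if $\sigma$ is a subdiagram of $\alpha$. In that case put $\gamma=\alpha/\sigma$. Then $X$ has simple head $L(\tau*\gamma)$, and
$$[X:L(\beta)]\ne0\iff U^*_{\tau^+}U_\beta=U_\gamma.\tag{2.2}$$

*Proof.* By adjunction,
$$[X:L(\beta)]=\dim\operatorname{Hom}(\Theta_{\langle\tau|\sigma\rangle^\vee}P(\beta),L(\alpha)).$$
By Proposition 7 this is nonzero exactly when $U_\sigma U^*_{\tau^+}U_\beta=U_\alpha$. The equation forces $\sigma\subseteq\alpha$. If $\sigma\subseteq\alpha$, we cancel $U_\sigma$ by Lemma 6 and obtain (2.2).

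The diagram $\beta=\tau*\gamma$ satisfies (2.2), so $X\ne0$. Finally, $X$ is a quotient of $\Theta_{\langle\tau|\sigma\rangle}P(\alpha)\cong P(\tau*\gamma)$. ∎

### 2.4. Proof of Theorem 1(a)

Bending strands with cups and caps gives an isomorphism
$$\operatorname{Hom}(L\otimes V^{\otimes a},L\otimes V^{\otimes b})\cong\operatorname{Hom}(L\otimes V^{\otimes(a+b)},L)=\bigoplus_{\mathbf i\in\mathbb Z^{a+b}}\operatorname{Hom}(\Theta_{\mathbf i}L,L).\tag{2.3}$$
By Proposition 8, the summand for $\mathbf i$ is one-dimensional if $\theta_{\mathbf i}=\langle\tau|\sigma\rangle$ with $\sigma\sim\tau$, and is zero otherwise. Let $f_{\mathbf i}$ span it. ∎

## 3. The image of $\Psi^L$

We now decide which $f_{\mathbf i}$ are diagrammatic. Fix $L=L(\alpha)$ and define two subsets of $\mathsf T$:

* $\mathcal D$ consists of the $t$ admitting a nonzero diagrammatic map $\Theta_tL\to L$;
* $\mathcal N$ consists of the $t$ admitting a natural transformation $\Theta_t\to\mathrm{Id}$ which is nonzero on $L$.

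Clearly $\mathcal D\subseteq\mathcal N$.

### 3.1. Two preliminary lemmas

**Lemma 9.** Both $\mathcal D$ and $\mathcal N$ are closed under multiplication. They contain $\epsilon_\sigma$ for every subdiagram $\sigma$ of $\alpha$.

*Proof.* Nonzero maps to $L$ are surjective, and $\Theta_t$ is exact. So two nonzero maps give a surjective composite $\Theta_t\Theta_{t'}L\to\Theta_tL\to L$.

For $t=\epsilon_\sigma$ we have $\Theta_tL\neq0$ by Proposition 8. Hence the counit $\Theta_{t^\vee}\Theta_tL\to L$ is nonzero. It is diagrammatic, and $t^\vee t=t$ by (2.1). ∎

**Lemma 10.** Let $\sigma\sim\tau$, and let $g$ be an arc of $\gamma=\alpha/\sigma$. Suppose that $\phi_\sigma$ and $\phi_\tau$ agree on every arc enclosing $g$. Then $\phi_\sigma(g)$ and $\phi_\tau(g)$ are equal or siblings.

*Proof.* The arcs enclosing a lift of $g$ are the lifts of the arcs enclosing $g$. If there are such arcs, both lifts of $g$ therefore lie directly inside the same arc.

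Otherwise both lifts are outermost arcs. The maps $\phi_\sigma$ and $\phi_\tau$ restrict to increasing bijections from the free points of $\gamma$ to those of $\alpha$. They agree far to the left, and hence on all free points. So no free point separates the two lifts. ∎

### 3.2. Constructing diagrammatic morphisms

**Proposition 11.** If $\sigma\preceq\tau$, then $\langle\tau|\sigma\rangle\in\mathcal D$.

*Proof.* First suppose that $\kappa$ is a subdiagram of $\alpha$ such that $\alpha/\kappa$ contains $(i-1,i)$ and $(i+1,i+2)$, and that
$$\sigma=\kappa*(i-1,i),\qquad\tau=\kappa*(i+1,i+2).$$
Call such a pair *elementary*. By Lemma 6 we have $U^*_{\tau^-}U_\sigma=U_{i+1}^*U_i=1$. Thus $\langle\tau|\sigma\rangle=\epsilon_\tau\epsilon_\sigma$, which lies in $\mathcal D$ by Lemma 9.

In general we may assume $\sigma\ne\tau$. Let $g$ be the leftmost arc of $\alpha/\sigma$ with different lifts. It is small. Put $B=\phi_\sigma(g)$. By Lemma 10, $\phi_\tau(g)$ is a sibling of $B$ on its left, so $B$ has an adjacent arc $A$ on its left.

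We claim that $A\in\sigma$. Otherwise $A=\phi_\sigma(g')$ for some $g'$ to the left of $g$, and then also $A=\phi_\tau(g')$. This would place $\phi_\tau(g)$ strictly between $A$ and $B$, which is impossible.

Since $g$ is small, all arcs inside $B$ belong to $\sigma$. Hence $\sigma_1=(\sigma\setminus\{A\})\cup\{B\}$ is a subdiagram, and $(\sigma,\sigma_1)$ is elementary. Passing to $\sigma_1$ moves the lift of $g$ from $B$ to $A$ and changes no other lift. So $\sigma_1\preceq\tau$, and finitely many such steps reach $\tau$. The result follows from (2.1) and Lemma 9. ∎

### 3.3. The key lemma

For the converse we evaluate a natural transformation on a larger module with head $L$.

**Lemma 12.** Let $t=\langle\tau|\sigma\rangle\in\mathcal N$, and put $\gamma=\alpha/\sigma$ and $u=U^*_{\sigma^+}U_\tau$. If $\gamma'$ is an arc diagram with $uU_{\gamma'}=U_\gamma$, then $\gamma'=\gamma$.

*Proof.* Let $\eta:\Theta_t\to\mathrm{Id}$ be homogeneous and nonzero on $L$. By Proposition 8, the module $X=\Theta_{\epsilon_\sigma}L$ has simple head $L$. Let $\pi:X\to L$ be the projection. Then
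$$\pi\circ\eta_X=\pm\,\eta_L\circ\Theta_t\pi\ne0,$$
so $\eta_X$ is surjective. Its source is $\Theta_t\Theta_{\epsilon_\sigma}L\cong\Theta_tL$. Thus every composition factor of $X$ occurs in $\Theta_tL$.

By (2.2), the hypothesis on $\gamma'$ says that $L(\tau*\gamma')$ occurs in $X$. It therefore occurs in $\Theta_tL$. Applying (2.2) again, we get $U_\gamma=U^*_{\tau^+}U_\tau U_{\gamma'}=U_{\gamma'}$. ∎

**Proposition 13.** If $\langle\tau|\sigma\rangle\in\mathcal N$, then $\sigma\preceq\tau$.

*Proof.* By Proposition 8 we have $\sigma\sim\tau$. Let $\gamma$ be the common quotient, and assume $\sigma\not\preceq\tau$.

**Step 1: choosing an arc.** If some non-small arc of $\gamma$ has different lifts, let $g$ be an outermost such arc. Otherwise let $g$ be a small arc violating the definition of $\preceq$. By Lemma 10 the two lifts of $g$ are siblings. One of the following holds:

1. $\phi_\tau(g)$ lies to the right of $\phi_\sigma(g)$;
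2. $\phi_\tau(g)$ lies to the left of $\phi_\sigma(g)$, and $g$ is not small.

**Step 2: reducing to a nest.** For any subdiagram $\nu$ of $\gamma$, Lemmas 6 and 9 give
$$\langle\tau*\nu\,|\,\sigma*\nu\rangle=\langle\tau|\sigma\rangle\,\epsilon_{\sigma*\nu}\in\mathcal N.$$
This deletes $\nu$ from $\gamma$ and leaves the lifts of the other arcs unchanged.

We delete everything except $g$, the arcs enclosing $g$, and, in case 2, one arc directly inside $g$. After renaming, $\gamma$ is a single nest of arcs. It has exactly one small arc, say $(j-1,j)$.

**Step 3: computing $u$.** Put $\kappa=\sigma\cap\tau$, and write $\sigma=\kappa*\bar\sigma$ and $\tau=\kappa*\bar\tau$. By Lemma 6, $u=U^*_{\bar\sigma^+}U_{\bar\tau}$. In $\alpha/\kappa$ the subdiagrams $\bar\sigma$ and $\bar\tau$ are adjacent nests. Each has one arc in case 1 and two arcs in case 2. Numbering their ends from $1$, we find:

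| Case | $\bar\sigma$ | $\bar\tau$ | $u$ | $j$ |
|---|---|---|---|---|
| 1 | $(3,4)$ | $(1,2)$ | $U_2U_3^*$ | $2$ |
| 2 | $(1,4),(2,3)$ | $(5,8),(6,7)$ | $U_3U_4^*$ | $3$ |

In both cases $u=U_jU_{j+1}^*$. Write $U_\gamma=U_jU_{\gamma_0}$, and define $\gamma'$ by $U_{\gamma'}=U_{j+2}U_{\gamma_0}$. Then $uU_{\gamma'}=U_\gamma$. However, $\gamma'$ contains the small arc $(j+1,j+2)$, so $\gamma'\neq\gamma$. This contradicts Lemma 12. ∎

### 3.4. Proof of Theorem 1(b) and (c)

Propositions 11 and 13 show that
$$\mathcal D=\mathcal N=\{\langle\tau|\sigma\rangle\mid\sigma\preceq\tau\}.$$
The isomorphism (2.3) and its inverse are given by cups and caps. They therefore preserve both the image of $\Psi^L$ and the values of natural transformations.

By Section 2.2, the image is spanned by the $f_{\mathbf i}$ with $\theta_{\mathbf i}\in\mathcal D$. This proves (b). A natural transformation restricts to each summand $\Theta_{\mathbf i}$, so its value involves only the $f_{\mathbf i}$ with $\theta_{\mathbf i}\in\mathcal N$. This proves (c). ∎

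## 4. The first missing morphism

Theorem 2 is now a statement about lengths of words. For $0\ne t\in\mathsf T$, let $\ell(t)$ be the least length of a word representing $t$.

### 4.1. A length formula

Let $n_i(t)$ be the number of strands of $t$ whose ends lie on opposite sides of the vertical line at $i-\frac12$. The following formula is standard.

**Lemma 14.** We have $2\ell(t)=\sum_in_i(t)$.

*Proof.* In a shortest word, two successive occurrences of $i$ are separated by both $i-1$ and $i+1$. To see this, choose a violating pair as close together as possible, and say that $i+1$ is missing. If $i-1$ occurs at most once in between, then (1.3) shortens the word or makes it zero. If $i-1$ occurs at least twice, we obtain a closer violating pair.

Consequently no strand in the picture of a shortest word reverses its horizontal direction. The line at $i-\frac12$ is thus crossed exactly $n_i(t)$ times. Each letter $i$ contributes two crossings of this line, and the other letters contribute none. ∎

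For an arc diagram $\beta$, put
$$H_\beta(k)=\#\{(p,q)\in\beta\mid p\le k<q\},\qquad\pi_\beta(k)=\max\{z\mid\phi_\beta(z)\le k\}.$$
If $\alpha=\sigma*\gamma$, then $H_\alpha=H_\sigma+H_\gamma\circ\pi_\sigma$.

Let $\sigma\sim\tau$ have quotient $\gamma$, and let $t=\langle\tau|\sigma\rangle$. Set $x=\pi_\tau(i-1)$ and $x'=\pi_\sigma(i)$. The line at $i-\frac12$ meets $H_\tau(i-1)$ cups, $H_\sigma(i)$ caps and $|x-x'+1|$ through strands. Hence
$$n_i(t)=H_\alpha(i-1)+H_\alpha(i)-H_\gamma(x)-H_\gamma(x')+|x-x'+1|.\tag{4.1}$$

### 4.2. The lower bound

**Proposition 15.** If $\sigma\sim\tau$ and $\sigma\ne\tau$, then $\alpha$ has adjacent arcs $A,B$ with
$$\ell(\langle\tau|\sigma\rangle)>2w(A)+2w(B).$$

*Proof.* Among the arcs of $\gamma$ with different lifts, choose $g=(p,q)$ with $p$ minimal. Then $\phi_\sigma$ and $\phi_\tau$ agree on all integers less than $p$. By Lemma 10 the lifts of $g$ are siblings. Let $A$ be the left one, and let $B$ be the arc adjacent to $A$ on its right. Write $\{\rho,\rho'\}=\{\sigma,\tau\}$, where $\phi_\rho(g)=A$.

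For $C\in\alpha$, let $e(C)$ be the number of arcs strictly enclosing $C$. Then
$$H_\gamma(p-1)=H_\gamma(q)=e(A)=e(B).$$

Let $i$ be an end of an arc $C$ strictly inside $A$ or $B$, and define $x,x'$ as above. We claim that $H_\gamma$ takes the value $e(A)$ somewhere in the closed interval between $x$ and $x'$.

* If $C$ is inside $A$, then $\pi_{\rho'}(i-1)=\pi_{\rho'}(i)=p-1$. So one of $x,x'$ equals $p-1$.
* If $C$ is inside $B$, then $\pi_\rho\ge q$ and $\pi_{\rho'}<q$ at both $i-1$ and $i$. So $q$ lies between $x$ and $x'$.

This proves the claim. As $H_\gamma$ changes by at most one at each step, it follows that
$$H_\gamma(x)+H_\gamma(x')\le2e(A)+|x-x'|.$$
We also have $H_\alpha(i-1)+H_\alpha(i)=2e(C)+1$. Now (4.1) gives $n_i(t)\ge2(e(C)-e(A))$.

Counting pairs of nested arcs in two ways shows that $\sum_{C\text{ inside }A}(e(C)-e(A))=w(A)$, and similarly for $B$. Each arc has two ends. So the integers strictly inside $A$ or $B$ contribute at least $4w(A)+4w(B)$ to $\sum_in_i(t)$.

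Finally, $A\in\rho'$. If $\rho'=\tau$, the cup $A$ contributes to $n_i(t)$ for $i$ the right end of $A$. If $\rho'=\sigma$, the cap $A^-$ contributes for $i$ the left end of $A$. Neither contribution has been counted yet, so Lemma 14 gives the strict inequality. ∎

### 4.3. Proof of Theorem 2

Suppose that $a+b\le2w(\lambda)$. By Proposition 15, every basis element in Theorem 1(a) has $\sigma=\tau$. Hence $\Psi^L_{a,b}$ is surjective.

For the converse, choose adjacent arcs $A=(p,q)$ and $B=(q+1,r)$ with $w(A)+w(B)=w(\lambda)$. Let $\kappa$ consist of the arcs strictly inside $A$ or $B$, and put
$$\sigma=\kappa\cup\{B\},\qquad\tau=\kappa\cup\{A\},\qquad t=\langle\tau|\sigma\rangle.$$
Then $\sigma\sim\tau$. One arc of the quotient has $\sigma$-lift $A$ and $\tau$-lift $B$, so $\sigma\not\preceq\tau$.

The sum $\sum_in_i(t)$ is the total horizontal span of the strands of $t$. Since $|\kappa|=h(A)+h(B)-2$, the cups and caps contribute
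$$2\sum_{C\in\kappa}(2h(C)-1)+(2h(A)-1)+(2h(B)-1)=4w(\lambda)+2.$$
The only non-vertical through strand joins the bottom point $q-1$ to the top point $q+1$, and contributes $2$. By Lemma 14, $\ell(t)=2w(\lambda)+2$.

Replacing a letter $\theta_i$ by $\theta_i\theta_{i+1}\theta_i$ repeatedly, we obtain words for $t$ of every larger even length. By Theorem 1(b), $\Psi^L_{a,b}$ is not surjective for any even $a+b>2w(\lambda)$. ∎

## 5. Full functors and Kac modules

We finish by passing from simple modules to all finite-dimensional modules.

### 5.1. Proof of Theorem 3

Tensoring $M$ with a one-dimensional module changes all dots by the same scalar. It therefore does not affect fullness.

Assume that $\Psi^M$ is full. Then $\operatorname{End}_{\mathfrak p(n)}(M)=\mathbb C$. The element $E_{11}$ of $\mathfrak p(n)_{\bar0}=\mathfrak{gl}(n)$ acts semisimply on $\mathfrak p(n)$ with integer eigenvalues. So $\exp(2\pi\sqrt{-1}\,E_{11})$ is an endomorphism of $M$, hence a scalar. After a twist this scalar is $1$, and $E_{11}$ acts on $M$ semisimply with integer eigenvalues. The same is true of $E_{jj}-E_{11}\in\mathfrak{sl}(n)$. Thus $M\in\mathcal F_n$.

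We next recall why every module in $\mathcal F_n$ is a quotient of a sum of tensor powers of $V$. Let $\alpha$ label the trivial module, and let $|\beta|=n$. By Proposition 8, $\Theta_{\langle\beta|\alpha\rangle}$ kills all other simple modules. By Proposition 7, $L(\alpha)$ occurs once in $P(\alpha)$, and so
$$P(\beta)\cong\Theta_{\langle\beta|\alpha\rangle}P(\alpha)\cong\Theta_{\langle\beta|\alpha\rangle}\mathbb C.$$
Thus each indecomposable projective is a summand of a tensor power of $V$.

Let $N\subseteq M$ be a submodule. By fullness and naturality, every homomorphism $M\otimes V^{\otimes a}\to M$ sends $N\otimes V^{\otimes a}$ into $N$. Choose a surjection from a sum of tensor powers onto $\operatorname{End}_{\mathbb C}(M)$, and compose with the evaluation map $M\otimes\operatorname{End}_{\mathbb C}(M)\to M$. We see that every linear endomorphism of $M$ preserves $N$. Hence $M=L(\lambda)$ is simple.

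By Theorem 2, $\Psi^{L(\lambda)}$ is full exactly when $\alpha(\lambda)$ has no adjacent arcs. Let $c_1>\dots>c_r$ be the distinct entries of $\lambda$, with multiplicities $m_k$. Then $R(\lambda)$ consists of intervals of lengths $m_1,\dots,m_r$, listed from right to left. The gap to the left of the $k$-th interval has $c_k-c_{k+1}$ points.

If $c_k-c_{k+1}>m_k$ for all $k<r$, the diagram consists of nests separated by free points, and has no adjacent arcs. If $c_k-c_{k+1}\le m_k$ for some $k$, every point of that gap is a left end. The first of them immediately follows a right end, so two arcs are adjacent. ∎

### 5.2. Kac modules

**Corollary 16.** The functor $\Psi^{\Delta(\lambda)}$ is never full. The functor $\Psi^{\nabla(\lambda)}$ is full if and only if $\lambda_j-\lambda_{j+1}\ge2$ for all $j<n$. For every other typical $\lambda$, the map $\Psi^{\nabla(\lambda)}_{a,b}$ fails to be surjective for all even $a+b>0$.

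*Proof.* We have $\dim\Delta(\lambda)=2^n\dim\nabla(\lambda)>\dim L(\lambda)$, so $\Delta(\lambda)$ is not simple. By (F4), $\nabla(\lambda)$ is simple exactly when all multiplicities $m_k$ equal $1$. The first two claims now follow from Theorem 3.

If $\lambda$ is typical and $\lambda_j-\lambda_{j+1}=1$ for some $j$, then $\alpha(\lambda)$ has two adjacent small arcs. Thus $w(\lambda)=0$, and Theorem 2 applies. ∎
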